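\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\centerline{\bf \large The law of chaoticity of the bouncing ball billiard on shallow arcs}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the maximal Lyapunov exponent of a ball bouncing inelastically on a vibrating floor of shallow circular arcs. In a stable resonance it is given, with a controlled error, by the largest real root of an explicit quartic. This holds for launch angles up to about $45^\circ$, uniformly in the tangential restitution. For weak friction and curvature the exponent is close to $\sqrt{g/R}$, which replaces the heuristic lower bound $gT/R$. A bound is also proved for periodic and certain aperiodic vertical motions. Finally, convex arcs do not always produce chaos: we find the exact slope above which an orbit repeating after one bounce can become attracting.
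\end{abstract}

%%************************************************************
\section{Introduction}

A ball on a flat vibrating table shows resonances, period doubling and chattering \cite{Holmes,LuMe}. The stability intervals of its principal resonances are known exactly \cite{LuMe}.

The {\em bouncing ball billiard} replaces the table by a row of convex arcs \cite{MaKl}. Simulations show irregular diffusion and spiral modes in phase space \cite{MaKl,KlBaMa}. The elastic ball on a static corrugated floor was studied in \cite{HaGa}, where islands of stability occur. For small slopes, a separation of time scales relates vertical chaos to horizontal diffusion \cite{WiKa}.

The {\em chaoticity} produced by the arcs was estimated by M\'aty\'as and Barna \cite{MaBa}. For the 1/1 resonance and its period doubling, a semi-empirical argument led them to the lower bound $gT/R$ for the maximal Lyapunov exponent. Here $T$ is the period of the floor and $R$ the radius of the arcs. They found it to lie well below their numerical values.

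Related work concerns concave floors. The horizontal stability of the ball was simulated in \cite{WrSwKi}, and McBennett and Harris \cite{McHa} analysed the linear stability of vertical bouncing at the bottom of a well. With the sign of the curvature reversed, such an analysis describes the single orbit on top of an arc. Halev and Harris \cite{HaHa} found walking states, advancing one wavelength per cycle, on a sinusoidal floor.

The present work gives the exponent itself, for whole families of trajectories crossing from arc to arc (Theorem \ref{th:res}). For shallow arcs the result is two-sided and holds almost everywhere on an open set of initial conditions. At the frequency and radii of \cite{MaBa}, its leading term is at least about twice the earlier bound. Theorem \ref{th:att} extends the lower bound beyond the resonance. Theorem \ref{th:sink}, which needs no small parameter, shows that the very floor of \cite{MaBa} carries an attracting orbit under a suitable drive. We know of no earlier rigorous bound on this exponent for an open set of initial conditions.

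Section \ref{sec:model} describes the model and its tangent dynamics. Section \ref{sec:gen} shows that the resonance survives the corrugation. The exponent is derived in Section \ref{sec:law}. Section \ref{sec:value} compares it with the earlier estimate and examines when chaos fails.

%%************************************************************
\section{The model of the bouncing ball billiard}
\label{sec:model}

A point particle moves under gravity $g$ above the floor $y=h(x)+F(t)$, where $F(t)=-A\sin\omega t$ and $T=2\pi/\omega$. The profile $h$ has period $d$ and equals $\sqrt{R^2-x^2}-R$ for $|x|\le d/2$. At a point of impact the unit normal and tangent are
\[
\mathbf n=(\sin\theta,\cos\theta),\qquad \mathbf e=(\cos\theta,-\sin\theta),\qquad
|\sin\theta|\le\sin\theta_{\max}=\frac{d}{2R}=:\eps .
\]
The velocity relative to the floor changes from $\mathbf w^-=b\,\mathbf e-a\,\mathbf n$, with $a>0$, to
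\begin{equation}\label{eq:coll}
\mathbf w^+=\beta b\,\mathbf e+ka\,\mathbf n=\beta\mathbf w^-+(\beta+k)a\,\mathbf n .
\end{equation}
The restitution coefficients satisfy $0<k<1$ and $0<\beta\le1$.

The $n$th collision takes place at time $t_n$ and abscissa $x_n$. It is followed by a flight of duration $\tau_n$ with initial laboratory velocity $(u_n,v_n)$. The horizontal part of (\ref{eq:coll}) is
\begin{equation}\label{eq:u}
u_n=\beta u_{n-1}+(\beta+k)a_n\sin\theta_n .
\end{equation}

The shallow limit is $\eps\to0$ with $g,R,A,\omega,k$ fixed. Constants in $O(\cdot)$ never depend on the trajectory. They depend on $\beta$ only where $\beta$ is declared fixed.

\subsection{Considerations on neighbouring trajectories}

Let $\xi$ and $\eta$ be the infinitesimal differences of position and velocity between two trajectories at equal times. In flight $\dot\xi=\eta$ and $\dot\eta=0$. Collisions are linearised in the usual way \cite{DePoHo,Du}.

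In the frame of the floor the acceleration is $-G\mathbf e_y$, with $G=g+\ddot F$. The neighbour arrives later by $\delta t=\xi_\perp/a$. Its point of impact is shifted along the arc by
\[
S=\xi_\parallel+\sigma\xi_\perp,\qquad \sigma=b/a ,
\]
so the normal changes by $\mathbf e\,S/R$. Write $\Delta=\operatorname{diag}(\beta,-k)$ in the frame $(\mathbf e,\mathbf n)$. Varying (\ref{eq:coll}) gives
\begin{align*}
\xi^+&=\xi+(\mathbf w^--\mathbf w^+)\,\delta t,\\
\eta^+-G\mathbf e_y\delta t&=\Delta(\eta-G\mathbf e_y\delta t)+(\beta+k)(a\mathbf e-b\mathbf n)S/R .
\end{align*}
In components,
\begin{equation}\label{eq:tan}
\begin{aligned}
\xi^+_\parallel&=\xi_\parallel+\nu\xi_\perp, &\qquad \eta^+_\parallel&=\beta\eta_\parallel+\gamma S-E\xi_\perp,\\
\xi^+_\perp&=-k\xi_\perp, & \eta^+_\perp&=-k\eta_\perp-\gamma\sigma S+W\xi_\perp,
\end{aligned}
\end{equation}
where
\[
\gamma=\frac{(\beta+k)a}{R},\quad \nu=(1-\beta)\sigma,\quad
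E=\frac{(1-\beta)G\sin\theta}{a},\quad W=\frac{(1+k)G\cos\theta}{a}.
\]

Write (\ref{eq:tan}) as $\xi^+=X\xi$, $\eta^+=Y\xi+\Delta\eta$. The collision followed by a flight of duration $\tau$ has the characteristic polynomial $\det[(z-\Delta)(z-X)-\tau zY]$. With $\kappa=\gamma\tau$ this is
\begin{multline}\label{eq:chi}
\chi(z)=\big[(z-1)(z-\beta)-\kappa z\big]\big[(z+k)^2-W\tau z\big]\\
+\kappa\sigma z\big[(z-\beta)(\sigma(z-1)+\nu)-E\tau z\big].
\end{multline}

Let $L_n$ be the matrix of the $n$th collision and flight, in the Cartesian variables $(\xi_x,\eta_x,\xi_y,\eta_y)$. We put
\[
\lambda_N=\frac{\ln\|L_N\cdots L_1\|}{t_{N+1}-t_1}.
\]
An estimate on the maximal Lyapunov exponent $\lambda$ will mean that estimate for every limit point of $\lambda_N$. Since $\det L_n=\beta k^2\ne0$, a finite transient does not affect $\lambda$.

Trajectories that hit a corner between two arcs are excluded throughout. In the regions used below all collisions are transversal, so the collision map is a local diffeomorphism away from the corners. The excluded initial conditions therefore lie on countably many hypersurfaces and have Lebesgue measure zero.

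%%************************************************************
\section{General considerations on the resonance}
\label{sec:gen}

On a flat floor, the vertical state $P=(t \bmod T,\,v)$ after a collision evolves under a map $B$. The gap between ball and floor at time $t+s$ is
\[
D(s)=F(t)+vs-gs^2/2-F(t+s).
\]
We call $P$ {\em regular} if $D'(0)>0$ and $D'<0$ at the first positive zero $\tau(P)$ of $D$. The regular states form an open set. On it $B$, $\tau(P)$ and the speed $a(P)=D'(0)/k$ of the impact just completed are smooth. On the corrugated floor we write $P_n=(t_n\bmod T,v_n)$.

\begin{lemma}\label{le:step}
Let $U$ be a compact set of regular states and let $\bar u>0$. For small $\eps$, if $P_n\in U$ and $|u_n|\le\bar u$, the next collision is transversal and
\begin{gather*}
\tau_n=\tau(P_n)+O(\eps^2),\qquad b_{n+1}=u_n+O(\eps),\\
|P_{n+1}-B(P_n)|+|a_{n+1}-a(P_{n+1})|=O(\eps^2+\eps|u_n|).
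\end{gather*}
\end{lemma}

\begin{proof}
The true gap is $D(s)+h(x_n)-h(x_n+u_ns)$. The added term is $O(\eps^2)$, vanishes at $s=0$, and has Lipschitz constant $O(\eps)$. Uniformly on $U$, the derivative $D'$ is bounded away from zero near $s=0$ and near $s=\tau(P_n)$, and $D$ is bounded away from zero in between. Hence no earlier contact occurs, and the first zero moves by $O(\eps^2)$. At this collision
\[
a_{n+1}=-w_y^-\cos\theta-u_n\sin\theta,\qquad b_{n+1}=u_n\cos\theta-w_y^-\sin\theta .
\]
Then (\ref{eq:coll}) gives $w_y^+=-kw_y^-+O(\eps^2+\eps|u_n|)$, and the estimates follow.
\end{proof}

The $m/1$ resonance is the fixed point $P_*$ of $B$ with
\[
\tau=mT,\quad v=\frac{g\tau}2,\quad a=\frac{g\tau}{1+k},\quad \dot F=\frac{1-k}{1+k}\,v,\quad \ddot F=-cg,
\]
where
\[
c=\sqrt{\Big(\frac{A\omega^2}{g}\Big)^2-\Big(\pi m\,\frac{1-k}{1+k}\Big)^2},\qquad C:=(1+k)^2c .
\]
Here $W\tau=(1+k)^2-C$. By (\ref{eq:tan}), the vertical multipliers are the zeros of
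\[
q(z)=\frac{(z-1)(z-k^2)}{z}+C .
\]
They lie inside the unit circle exactly when
\begin{equation}\label{eq:stab}
0<C<2(1+k^2),
\end{equation}
which is the known stability interval \cite{LuMe}. We call the resonance {\em stable} if (\ref{eq:stab}) holds and $P_*$ is regular.

Regularity is automatic for $m=1$ and $k\ge1/7$. Indeed, $c>0$ gives $F(t+s)-F(t)\le(\dot F/\omega)\sin\omega s$, so $D>0$ on $[T/2,T)$. Euler's product for the sine gives
\begin{equation}\label{eq:sine}
\sin\omega s\le\omega s\,(1-4r^2),\qquad 0\le r=s/T\le\tfrac12 .
\end{equation}
On $(0,T/2]$ we thus have $D/(vs)\ge1-r-\frac34(1-4r^2)>0$.

For a stable resonance, choose a small ball $U$ around $P_*$, in a norm for which $B$ contracts on $U$. We may assume $a(P)\le\frac32a$ there. Let $\eps$ be small and $P_0\in U$. By Lemma \ref{le:step}, the states $P_n$ stay in $U$ as long as $|u_n|\le g\tau/2$. During that time (\ref{eq:u}) gives
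\begin{equation}\label{eq:ubound}
|u_{n+1}-\beta u_n|\le2g\tau\eps .
\end{equation}
In particular, {\em if $1-\beta\ge4\eps$, the bound $|u_n|\le g\tau/2$ propagates from $n=0$ to all $n$}.

Whenever this bound holds for all $n$, the phase stays locked and $t_{N+1}-t_1=N\tau+O(1)$. Moreover, (\ref{eq:ubound}) and the contraction show that after a transient
\begin{equation}\label{eq:slow}
P_n=P_*+O(\eps),\qquad (1-\beta)u_n=O(\eps),\qquad u_{n+1}-u_n=O(\eps).
\end{equation}
For fixed $\beta<1$ they give the stronger estimates
\begin{equation}\label{eq:slow2}
u_n=O(\eps),\qquad P_n=P_*+O(\eps^2).
\end{equation}
When $\beta$ is close to $1$, the horizontal velocity varies slowly but need not be small.

%%************************************************************
\section{Geometrical law of chaoticity}
\label{sec:law}

Consider a stable resonance, so that
\[
\kappa=\frac{\beta+k}{1+k}\,\frac{g\tau^2}{R}.
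\]
Let $M(u)$ be the matrix of (\ref{eq:tan}) followed by a flight, with the resonant values of $a,\tau,G$, with $\theta=\nu=E=0$, and with $\sigma=u/a$. Put $p(z)=(z-1)(z-\beta)/z$. By (\ref{eq:chi}), the characteristic polynomial of $M(u)$ is $\chi=z^2\phi$, where
\begin{equation}\label{eq:phi}
\phi(z)=(p(z)-\kappa)\,q(z)+\kappa\sigma^2p(z).
\end{equation}
Since $\phi(1)=-\kappa C<0$, the largest real root $\mu(u)$ exceeds $1$. It satisfies
\begin{equation}\label{eq:lens}
\frac1{p(\mu)}=\frac1\kappa+\frac{\sigma^2}{q(\mu)} .
\end{equation}

The function $p$ increases on $(1,\infty)$, with inverse
\begin{equation}\label{eq:zeta}
\zeta(\kappa)=\tfrac12\Big(1+\beta+\kappa+\sqrt{(1+\beta+\kappa)^2-4\beta}\Big).
\end{equation}
This is the familiar multiplier of the damped sawtooth map. Define the launch angle $\alpha$ by $\tan\alpha=2u/g\tau$. Then $\sigma^2/C=\tan^2\alpha/4c$. Since $q(\mu)>C$, equation (\ref{eq:lens}) yields
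\begin{equation}\label{eq:mubounds}
\zeta\Big(\frac{\kappa}{1+\kappa\tan^2\alpha/4c}\Big)\le\mu(u)\le\zeta(\kappa).
\end{equation}

Horizontal and vertical perturbations are strongly coupled when $u$ is not small. We must therefore check that $\mu$ remains the leading eigenvalue.

\begin{lemma}\label{le:dom}
There is $\delta>0$ with the following property. If $0\le\beta\le1$, $|u|\le g\tau/2$ and $(1-\beta)|u|\le\delta$, then $\mu(u)$ is simple and exceeds the moduli of the other eigenvalues of $M(u)$.
\end{lemma}

\begin{proof}
The property is open, so by compactness it suffices to treat $u=0$ and $\beta=1$. For $u=0$ the other eigenvalues are $\beta/\zeta(\kappa)$ and the zeros of $q$. All lie in the unit disc.

Let $\beta=1$ and $z=e^{i\psi}$ with $0<\psi<\pi$. Then $p=2\cos\psi-2$ is real, and
\[
\operatorname{Im}\phi=(p-\kappa)(1-k^2)\sin\psi<0 .
\]
Recall that $\phi(1)<0$ and that $\phi$ has a double pole at $0$. Also
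\[
\phi(-1)=(4+\kappa)\big(2(1+k^2)-C\big)-4\kappa\sigma^2 .
\]
If $\phi(-1)>0$, the image of the unit circle winds once around zero. Three roots then lie in the open unit disc. If $\phi(-1)=0$, three roots lie in the closed disc, by continuity from smaller $\sigma^2$.

If $\phi(-1)<0$, the winding number is zero and two roots lie in the disc. The remaining ones are $\mu$ and a real root below $-1$. It suffices to show $\chi(-\mu)>0$. The coefficients $\chi_3$ and $\chi_1$ of $z^3$ and $z$ satisfy
\begin{align*}
\chi_3-\chi_1&=-(2+\kappa)(1-k^2)<0,\\
\chi_3+\chi_1&=-2\big(2(1+k^2)-C\big)-\kappa(1+k^2-2\sigma^2)<0 .
\end{align*}
In the second line we used (\ref{eq:stab}) and $\sigma^2\le(1+k)^2/4\le(1+k^2)/2$. Thus $\chi_3<0$ and $\chi_3\mu^2+\chi_1<0$. Therefore
\[
\chi(-\mu)=\chi(-\mu)-\chi(\mu)=-2\mu(\chi_3\mu^2+\chi_1)>0 .
\]
\end{proof}

To pass from eigenvalues to products we use the standard method of invariant cones \cite{Ru,Wo}.

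\begin{lemma}\label{le:cone}
Let $\mathcal M$ be a compact set of matrices, each with a simple positive eigenvalue $\mu(M)$ that exceeds the moduli of the others. Suppose $M_n\in\mathcal M$ and $\|L_n-M_n\|+\|M_{n+1}-M_n\|=O(\eps)$. For small $\eps$, as $N\to\infty$,
\[
\frac1N\ln\|L_N\cdots L_1\|=\frac1N\sum_{n=1}^N\ln\mu(M_n)+O(\eps)+o(1).
\]
Suppose in addition that $M_n=M$ is constant, with leading right and left eigenvectors $\mathbf r,\mathbf r^*$, and that $\mathbf r^*(L_n-M)\mathbf r=O(\eps^2)$. Then the error $O(\eps)$ improves to $O(\eps^2)$.
\end{lemma}

\begin{proof}
The eigenvalue $\mu$ and its spectral projector $\Pi$ are Lipschitz on $\mathcal M$. Choose $J$ with $\|\mu^{-J}M^J(1-\Pi)\|\le1/4$ on $\mathcal M$. Group the $L_n$ into blocks $\mathcal B_i$ of $J$ factors. Let $\mu_i$ and $\Pi_i$ belong to the matrix $M_n$ at the start of the $i$th block. Then $\mathcal B_i$ differs from the $J$th power of that matrix by $O(\eps)$, and $\Pi_{i+1}=\Pi_i+O(\eps)$.

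Suppose $|(1-\Pi_i)Z|\le\rho|\Pi_iZ|$ with $\rho\le1$. The vector $Z'=\mu_i^{-J}\mathcal B_iZ$ satisfies
\[
|\Pi_{i+1}Z'|=(1+O(\eps))|\Pi_iZ|,\qquad |(1-\Pi_{i+1})Z'|\le(\rho/4+O(\eps))|\Pi_iZ| .
\]
Take $\rho$ to be a sufficiently large constant times $\eps$. Each of these cones is then mapped into the next, and $|\Pi_iZ|$ grows by the factor $\mu_i^J(1+O(\eps))$ per block. The first cone contains a basis, so the norm of the product has the same growth rate. This proves the first claim.

For the second, normalise $\mathbf r^*\mathbf r=\mathbf r^*Z=1$. In the cone $Z=\mathbf r+O(\eps)$. Summing over the factors of a block,
\[
\mathbf r^*\mathcal B_iZ=\mu^J+\mu^{J-1}\sum_n\mathbf r^*(L_n-M)\mathbf r+O(\eps^2)=\mu^J+O(\eps^2).
\]
\end{proof}

Now take a trajectory satisfying (\ref{eq:slow}). By Lemma \ref{le:step}, the quantities $a_n,\tau_n,G_n$ are within $O(\eps)$ of their resonant values, and $\sigma_n=u_n/a+O(\eps)$. The coefficients $\nu_n$ and $E_n$ are $O(\eps)$, and so is the angle between $(\mathbf e,\mathbf n)$ and the Cartesian frame. Hence
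\[
L_n=M(u_n)+O(\eps),\qquad M(u_{n+1})=M(u_n)+O(\eps),
\]
uniformly in $\beta$. Lemmas \ref{le:dom} and \ref{le:cone} apply.

For fixed $\beta<1$ we use (\ref{eq:slow2}) and the constant matrix $M(0)$. It is block diagonal, and both its leading eigenvectors are horizontal. By mirror symmetry, the horizontal block of $L_n$ is an even function of the pair $(\theta_n,\sigma_n)=O(\eps)$. Its other arguments $a_n,\tau_n,G_n$ are within $O(\eps^2)$ of their resonant values. This block thus differs from that of $M(0)$ by $O(\eps^2)$, and the second part of Lemma \ref{le:cone} applies.

Together with Section \ref{sec:gen} and (\ref{eq:mubounds}), this proves the main result.

\begin{theorem}\label{th:res}
Fix $g,R,A,\omega,k$ with a stable $m/1$ resonance. There are a neighbourhood $U$ of $P_*$ and constants $\eps_0,K_0>0$ such that the following holds for $0<\eps\le\eps_0$ and all $0<\beta\le1$.

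{\rm(i)} Every trajectory with $P_0\in U$ and $|u_n|\le g\tau/2$ for all $n$ satisfies
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\Big|\lambda_N-\frac1{N\tau}\sum_{n=1}^N\ln\mu(u_n)\Big|\le K_0\eps .
\end{equation}
In particular,
\begin{equation}\label{eq:twosided}
\frac1\tau\ln\zeta\Big(\frac{\kappa}{1+\kappa/4c}\Big)-K_0\eps\le\lambda\le\frac1\tau\ln\zeta(\kappa)+K_0\eps .
\end{equation}

{\rm(ii)} If $1-\beta\ge4\eps$, the speed condition is needed only at $n=0$. Then {\rm(i)} holds for almost every initial condition with $P_0\in U$ and $|u_0|\le g\tau/2$.

{\rm(iii)} For fixed $\beta<1$ and $\eps\to0$, these trajectories have
\begin{equation}\label{eq:sharp}
\lambda=\frac1\tau\ln\zeta(\kappa)+O(\eps^2).
\end{equation}
\end{theorem}

\subsection{The case of periodic and aperiodic vertical motion}

Fix $\beta<1$. Let $U$ now be any compact set of regular states that $B$ maps into its interior, and let $\Lambda=\bigcap_iB^i(U)$ be its attractor. For $\theta=\sigma=0$ the tangent matrix splits into a vertical block $V(P)$ and a horizontal block
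\[
H(P)=\begin{pmatrix}1+\gamma\tau&\beta\tau\\ \gamma&\beta\end{pmatrix},\qquad \gamma=\frac{(\beta+k)a(P)}R,\quad\tau=\tau(P).
\]
We write $\spr$ for the spectral radius and a tilde for a geometric mean over $n=1,\dots,N$. The next lemma is an instance of Kingman's convexity property \cite{Ki}, and has a short direct proof.

\begin{lemma}\label{le:mean}
For matrices $H_n$ of this form with $\gamma_n,\tau_n>0$, we have $\spr(H_N\cdots H_1)\ge\zeta(\tilde\gamma\tilde\tau)^N$.
\end{lemma}

\begin{proof}
Propagate the positive eigenvector of the product. Put $y_n=\eta_n^+/\xi_n$ and $s_n=\xi_{n+1}/\xi_n$. With indices taken modulo $N$,
\[
s_n=1+\tau_ny_n,\qquad y_{n+1}=\beta y_n/s_n+\gamma_{n+1}.
\]
The geometric mean is superadditive, so $\tilde s\ge1+\tilde\tau\tilde y$ and $\tilde y\ge\beta\tilde y/\tilde s+\tilde\gamma$. Hence
\[
p(\tilde s)=(\tilde s-1)(1-\beta/\tilde s)\ge\tilde\gamma\tilde\tau .
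\]
Since $\tilde s>1$ and $\tilde s^N$ is the spectral radius, the claim follows.
\end{proof}

Put $\kappa_\Lambda=\min_\Lambda\gamma\tau$. We assume that the horizontal stretching is stronger than the vertical one:
\begin{equation}\label{eq:D}
\lim_{J\to\infty}\max_{P\in\Lambda}\|V(B^{J-1}P)\cdots V(P)\|^{1/J}<\zeta(\kappa_\Lambda).
\end{equation}
This holds for every $R$ if $\Lambda$ is a linearly stable cycle, since the left side is then below $1$. It holds for every $\Lambda$, chaotic or not, if $R$ is small enough, since the left side does not depend on $R$.

Let $P_0\in U$ and $|u_0|\le\bar u$, with $\bar u$ fixed and $\eps$ small. By Lemma \ref{le:step} and (\ref{eq:u}), these conditions persist for all $n$. After a transient $u_n=O(\eps)$, so
\[
P_{n+1}=B(P_n)+O(\eps^2),\qquad L_n=H(P_n)\oplus V(P_n)+O(\eps).
\]
The sets $B^i(U)$ shrink to $\Lambda$. For each fixed $J$, therefore, any $J$ consecutive late states lie as close as we wish to a piece of an orbit in $\Lambda$, once $\eps$ is small.

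Split a tangent vector into horizontal and vertical parts $Z_h,Z_v$. The entries of $H(P)$ lie between two positive constants. So all entries of a product $\mathcal H$ of such matrices are comparable, uniformly in its length. Hence there is $K_1>0$ with
\[
K_1\spr(\mathcal H)|Z_h|\le|\mathcal HZ_h|\le K_1^{-1}\spr(\mathcal H)|Z_h|\qquad\text{for }Z_h\ge0 .
\]
By (\ref{eq:D}), choose $J$ so that products of $J$ vertical blocks along $\Lambda$ have norm below $\frac12K_1\zeta(\kappa_\Lambda)^J$. By Lemma \ref{le:mean}, for small $\eps$ every late block of $J$ matrices $L_n$ preserves the cone $\{Z_h\ge0,\ |Z_v|\le|Z_h|\}$.

For vectors starting in this cone, $|Z_v|=O(|Z_h|)$ also at the intermediate steps. After step $n$, each horizontal component is thus $1+O(\eps)$ times the corresponding component of $H(P_n)Z_h$. By positivity these factors multiply. As the cone contains a basis,
\[
\frac1N\ln\|L_N\cdots L_1\|=\frac1N\ln\spr\big(H(P_N)\cdots H(P_1)\big)+O(\eps)+o(1).
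\]
We now apply Lemma \ref{le:mean} to the right side. If $\Lambda$ is a stable cycle, the late states are also within $O(\eps^2)$ of it. This gives the second result.

\begin{theorem}\label{th:att}
Fix $\beta<1$ and $\bar u>0$, and assume {\rm(\ref{eq:D})}. For small $\eps$, every trajectory with $P_0\in U$ and $|u_0|\le\bar u$ satisfies
\begin{equation}\label{eq:geo}
\lambda_N\ge\frac1{\bar\tau}\ln\zeta\Big(\frac{(\beta+k)\,\tilde a\,\tilde\tau}{R}\Big)-O(\eps)-o(1),\qquad N\to\infty .
\end{equation}
Here $\bar\tau$ is the arithmetic mean of the first $N$ flight times, and $\tilde a,\tilde\tau$ are the geometric means of the impact speeds and flight times. If $\Lambda$ is a linearly stable cycle of $l$ bounces, with matrices $H_i$ and flight times $\tau_i$, then
\[
\lambda=\frac{\ln\spr(H_l\cdots H_1)}{\tau_1+\dots+\tau_l}+O(\eps).
\]
\end{theorem}

For the period-doubled orbit considered in \cite{MaBa}, the spectral radius is $\frac12(\Sigma+\sqrt{\Sigma^2-4\beta^2})$, where
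\[
\Sigma=(1+\gamma_1\tau_1)(1+\gamma_2\tau_2)+\beta(\gamma_1\tau_2+\gamma_2\tau_1)+\beta^2 .
\]
The two flight times need not be close to each other.

%%************************************************************
\section{The actual value of the maximal Lyapunov exponent}
\label{sec:value}

For $\beta=1$, the leading term of (\ref{eq:sharp}) becomes
\[
\frac1\tau\ln\zeta(\kappa)=\frac2\tau\operatorname{arsinh}\Big(\frac\tau2\sqrt{\frac gR}\Big)
=\sqrt{\frac gR}\,\Big(1+O\big(g\tau^2/R\big)\Big).
\]
For weak friction and curvature the exponent thus follows a {\em square-root law}, independent of the frequency and of $k$. The argument of \cite{MaBa} follows two trajectories from a common point through one bounce. It omits the separation in position inherited from earlier flights, and so yields a term linear in $1/R$.

The parameters of \cite{MaBa} are $k=0.7$, $\beta=0.99$, $A=0.1$ mm and $1/T=53.2$ Hz. With $g=9800$ mm/s$^2$ they give $c\approx0.996$ and $C\approx2.88<2.98$, so the resonance is stable. The table lists the leading terms of (\ref{eq:twosided}) in s$^{-1}$, evaluated from (\ref{eq:zeta}).

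\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$R$ (mm) & $gT/R$ & lower term & upper term & $\sqrt{g/R}$\\
\hline
15 & 12.3 & 24.4 & 25.0 & 25.6\\
20 & 9.2 & 21.3 & 21.7 & 22.1\\
24 & 7.7 & 19.5 & 19.8 & 20.2\\
\hline
\end{tabular}
\end{center}

The two terms differ by less than three per cent. The upper one is attained exactly, for any $d$, by the orbit bouncing on top of an arc.

For strong curvature, $gT/R$ is not a lower bound at all. If $m=1$ and $x=gT^2/R\ge1$, then $p(e^x)\ge2\cosh x-2>x\ge\kappa$. Hence $\ln\zeta(\kappa)<x$, and (\ref{eq:sharp}) gives $\lambda<gT/R$ for small $\eps$.

It remains to ask whether convex arcs force a positive exponent for {\em every} resonant motion. Let $\beta<1$, with $\eps$ no longer assumed small. We call an orbit a {\em one-bounce orbit} if it repeats after one collision, shifted by $j$ cells and by the time $\tau=mT$.

For such an orbit the collision changes the velocity by $g\tau\,\mathbf e_y$. By (\ref{eq:coll}), this means
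\begin{equation}\label{eq:hop}
\begin{gathered}
a=\frac{g\tau\cos\theta}{1+k},\qquad b=\frac{g\tau\sin\theta}{1-\beta},\\
u=\frac{jd}\tau=\frac{k+\beta}{1-\beta}\,a\sin\theta,\qquad \dot F=a\cos\theta+b\sin\theta-\frac{g\tau}2 .
\end{gathered}
\end{equation}
Write $\ddot F=-cg$ at the collision, where $c$ may now have either sign. Then
\[
\sigma=\frac{1+k}{1-\beta}\tan\theta,\qquad W\tau=(1+k)^2(1-c),\qquad E\tau=(1-\beta)^2\sigma(1-c).
\]
The frame $(\mathbf e,\mathbf n)$ is the same at every collision. So by (\ref{eq:chi}) the multipliers are exactly the roots of
\begin{multline}\label{eq:chihop}
\chi(z)=\big[(z-1)(z-\beta)-\kappa z\big]\big[(z-1)(z-k^2)+(1+k)^2cz\big]\\
+\kappa\sigma^2z\big[(z-1)(z-\beta^2)+(1-\beta)^2cz\big].
\end{multline}
Define the critical angle $0<\theta_c<45^\circ$ by
\begin{equation}\label{eq:thetac}
\tan^2\theta_c=\frac{(1-k)(1-\beta)}{(1+k)(1+\beta)} .
\end{equation}
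At this angle $(1-\beta^2)b^2=(1-k^2)a^2$, so the tangential and normal energy losses are equal. From (\ref{eq:chihop}),
\begin{align}
\chi(1)&=-\kappa c\,(1+k)^2(1-\tan^2\theta),\label{eq:c1}\\
\chi'(1)-2\chi(1)&=(1-\beta)(1+k)^2c+\kappa(1-k^2)\Big(\frac{\tan^2\theta}{\tan^2\theta_c}-1\Big).\label{eq:c2}
\end{align}

\medskip\noindent{\em Below the critical angle.}
Suppose all four roots $z_i$ lie in the closed unit disc. Since $\chi>0$ on $(1,\infty)$, we have $\chi(1)\ge0$. If $\chi(1)=0$, then $\chi'(1)\ge0$. Otherwise
\[
\frac{\chi'(1)}{\chi(1)}=\sum_i\operatorname{Re}\frac1{1-z_i}\ge2 .
\]
So both (\ref{eq:c1}) and (\ref{eq:c2}) are nonnegative. For $|\theta|<\theta_c$ this is impossible, because the first is negative when $c>0$ and the second when $c\le0$.

\medskip\noindent{\em Above the critical angle.}
Assume
\begin{equation}\label{eq:range}
0.7\le k\le\beta<1,\qquad \tan\theta_c<\tan\theta_{\max}\le\tfrac94\tan\theta_c ,
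\end{equation}
and take $j=m=1$. We use $\theta$ and $c$ as parameters. Equations (\ref{eq:hop}) determine $T=\tau$ and $\dot F$. The relation $A^2\omega^2=\dot F^2+(cg/\omega)^2$ then determines $A$, and the values of $\dot F,\ddot F$ determine the phase. Also $\kappa=2(1-\beta)\eps/\sin\theta$.

We start from $\theta=\theta_c$, $c=0$, and first check that the flight clears the floor. With $v=gT/2$, equations (\ref{eq:hop}) and (\ref{eq:thetac}) give
\[
\frac{\dot F}v=\frac{(1-k)(1+\beta)}{1+k\beta}\le\frac6{17},\qquad
\frac{u\tan\theta_c}v=\frac{(1-k)(k+\beta)}{(1+k)(1+k\beta)}\le\frac3{17}.
\]
Since $uT=d$, we have $|h(x_0+us)-h(x_0)|\le\frac{27}{68}\,v\min(s,T-s)$. Put $r=s/T$. For $0<r\le\frac12$, inequality (\ref{eq:sine}) shows that the gap divided by $vs$ is at least
\[
1-r-\tfrac6{17}(1-4r^2)-\tfrac{27}{68}=\tfrac14-r+\tfrac{24}{17}r^2>0 .
\]
For $\frac12\le r<1$ we have $\sin\omega s\le0$, and the gap divided by $v(T-s)$ is at least $r-\frac{27}{68}>0$. The orbit therefore exists. Its collisions are transversal and avoid the corners, so it also exists for nearby $(\theta,c)$.

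At the starting point, (\ref{eq:c1}) and (\ref{eq:c2}) give $\chi(z)=(z-1)^2Q(z)$ with $Q$ a monic quadratic. There $\sigma^2=(1-k^2)/(1-\beta^2)\ge1$ and $\kappa\le\frac92(1-\beta)$. Consequently
\begin{align*}
Q(0)&=\beta k^2\in(0,1),\\
Q(1)&=(1-\beta)(1-k^2)+\kappa(\sigma^2-1)>0,\\
2Q(-1)&=(2+2\beta+\kappa)(1+k^2)-\kappa\sigma^2(1+\beta^2)>3.4-\tfrac92(1-k^2)>0 .
\end{align*}
Both roots of $Q$ thus lie inside the unit circle.

Now increase $\theta$ slightly, keeping $c=0$. One root stays at $1$, and $\chi'(1)>0$ by (\ref{eq:c2}). Since $Q(1)>0$, the other root near $1$ moves to the left. Finally make $c$ slightly negative. Then $\chi(1)>0$ by (\ref{eq:c1}), so the simple root at $1$ also moves to the left. All four multipliers are now inside the unit circle. Such an orbit is attracting, and it persists under small changes of $A$ and $\omega$. We have proved the last result.

\begin{theorem}\label{th:sink}
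Let $0<k,\beta<1$, and define $\theta_c$ by {\rm(\ref{eq:thetac})}.

{\rm(i)} If $\theta_{\max}\le\theta_c$, every one-bounce orbit has $\lambda>0$, whatever the amplitude and frequency.

{\rm(ii)} Under {\rm(\ref{eq:range})}, there is a nonempty open set of $(A,\omega)$ for which a one-bounce orbit with $j=m=1$ is attracting. An open set of initial conditions then has $\lambda<0$ and moves ballistically, with mean velocity $d/T$.
\end{theorem}

The threshold $\theta_c$ is therefore sharp for $0.7\le k\le\beta<1$. For $k=0.7$ and $\beta=0.99$ we have $\tan\theta_c\approx0.0298$ and $\frac94\tan\theta_c\approx0.0670$. The floors of \cite{MaBa}, with $d=2$ mm and $15\le R\le24$ mm, have $0.0417\le\tan\theta_{\max}\le0.0669$. All of them satisfy (\ref{eq:range}). The construction starts from a drive near $120$ Hz with amplitude near $0.019$ mm.

This orbit is a walking state in the sense of \cite{HaHa}, but it lands on a convex part of the floor. It also has $c<0$, the sign for which the resonance of the flat ball is a saddle. Its launch angle is about $80^\circ$, far outside the steep regime considered in \cite{MaBa} and in Theorem \ref{th:res}. Some restriction on the motion is thus needed in any positive lower bound.

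Two questions remain. We have not computed $\eps_0$ or $K_0$, so the table gives shallow-limit values and is not a certified enclosure at $d=2$ mm. We also make no claim about vertical motions that involve sticking or violate (\ref{eq:D}).

%%************************************************************
\begin{thebibliography}{99}
\bibitem{Holmes} P. J. Holmes, J. Sound Vib. {\bf 84}, 173 (1982).
\bibitem{LuMe} J. M. Luck and A. Mehta, Phys. Rev. E {\bf 48}, 3988 (1993).
\bibitem{MaKl} L. M\'aty\'as and R. Klages, Physica D {\bf 187}, 165 (2004).
\bibitem{KlBaMa} R. Klages, I. F. Barna and L. M\'aty\'as, Phys. Lett. A {\bf 333}, 79 (2004).
\bibitem{HaGa} T. Harayama and P. Gaspard, Phys. Rev. E {\bf 64}, 036215 (2001).
\bibitem{WiKa} A. S. de Wijn and H. Kantz, Phys. Rev. E {\bf 75}, 046214 (2007).
\bibitem{MaBa} L. M\'aty\'as and I. F. Barna, {\em Geometrical origin of chaoticity in the bouncing ball billiard}, arXiv:1003.2505 (2010).
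\bibitem{WrSwKi} H. S. Wright, M. R. Swift and P. J. King, EPL {\bf 81}, 14002 (2008).
\bibitem{McHa} B. G. McBennett and D. M. Harris, Chaos {\bf 26}, 093105 (2016).
\bibitem{HaHa} A. Halev and D. M. Harris, Chaos {\bf 28}, 096103 (2018).
\bibitem{DePoHo} Ch. Dellago, H. A. Posch and W. G. Hoover, Phys. Rev. E {\bf 53}, 1485 (1996).
\bibitem{Du} H. R. Dullin, Nonlinearity {\bf 11}, 151 (1998).
\bibitem{Ru} D. Ruelle, Adv. Math. {\bf 32}, 68 (1979).
\bibitem{Wo} M. Wojtkowski, Ergodic Theory Dynam. Systems {\bf 5}, 145 (1985).
\bibitem{Ki} J. F. C. Kingman, Quart. J. Math. {\bf 12}, 283 (1961).
\end{thebibliography}

\end{document}
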